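\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Spanning $H$-subdivisions in dense digraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be a digraph with $h$ arcs and no isolated vertices. Cheng, Wang and Yan proved, by absorption and stability, that minimum semi-degree $\frac{n+h}{2}-1$ forces a spanning $H$-subdivision in a digraph of order $n\geq C_0h$, where $C_0$ is a large constant. We give a short elementary proof whose only outside ingredient is Ghouila-Houri's theorem on Hamilton cycles. It yields $C_0=2$, which is best possible.

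By a separate argument, we also shorten the proof of their companion theorem on perfect $H$-subdivision tilings with prescribed orders.
\end{abstract}

\section{Introduction}
An \emph{$H$-subdivision} arises from a digraph $H$ when each arc $uv$ is replaced by a directed path from $u$ to $v$ of length at least one, all inner vertices being new and distinct. It is \emph{spanning} in a digraph $D$ if it uses every vertex of $D$. A Hamilton cycle is a spanning subdivision of a $2$-cycle, so one may ask how far the classical degree conditions for Hamiltonicity extend to other $H$.

Pavez-Sign\'e \cite{Pavez} conjectured an asymptotic answer for graphs, and Lee proved it for digraphs by the absorption method. Here the \emph{minimum semi-degree} $\delta^0(D)$ is the least of all in-degrees and out-degrees in $D$.

\begin{theorem}[Lee \cite{Lee}]\label{lee}
For each $\varepsilon>0$ there is $C$ with the following property. If $H$ has $h$ arcs and no isolated vertices, then every digraph $D$ of order $n\geq Ch$ with $\delta^0(D)\geq(\frac12+\varepsilon)n$ has a spanning $H$-subdivision.
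\end{theorem}

The main theorem of Cheng, Wang and Yan \cite[Theorem 1.3]{CWY} lowers the degree bound to $\frac{n+h}{2}-1$ for $n\geq C_0h$, with an unspecified absolute constant $C_0$. Its proof combines random absorbers and robust expansion with an analysis of three extremal configurations, and we know of no other proof. Our purpose is to prove it directly, in the following explicit form.

\begin{theorem}\label{main}
Let $H$ be a digraph with $h\geq1$ arcs and no isolated vertices. Every digraph $D$ of order $n\geq2h$ with $\delta^0(D)\geq\frac{n+h}{2}-1$ has a spanning $H$-subdivision.
\end{theorem}

As noted in \cite{CWY}, the $2$-cycle shows that the degree bound is sharp. The bound $n\geq2h$ is sharp as well, because $h$ disjoint arcs have $2h$ vertices. Theorem \ref{lee} follows with $C=\max\{2,1/(2\varepsilon)\}$.

The second result of \cite{CWY} (Theorem 1.5 there) concerns \emph{perfect $H$-subdivision tilings}, that is, families of disjoint $H$-subdivisions that together cover $D$. We reprove it too.

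\begin{theorem}\label{tiling}
There is an absolute constant $\beta>0$ such that, for every $\alpha>0$ and every digraph $H$ with $h\geq1$ arcs and no isolated vertices, some $C$ has the following property. Let $n=n_1+\cdots+n_m\geq Cm$, where all $n_i\geq|V(H)|+3h$ and $\sum_{n_i<\alpha n}n_i\leq\beta n$. Then every digraph $D$ of order $n$ with $\delta^0(D)\geq\frac{n+m+h}{2}-1$ has disjoint $H$-subdivisions of orders $n_1,\ldots,n_m$.
\end{theorem}

Several ideas below come from earlier work. Contracting the ends of a desired path and applying Ghouila-Houri's theorem is a standard device; see, for example, \cite[Lemma 2.3]{WW}. For graphs, Gould and Whalen \cite{GW} studied the extension of a given subdivision to a spanning one, and Babu and Diwan \cite{BD} studied subdivisions of graphs with at most one cycle in each component. The point of our proof of Theorem \ref{main} is that the initial subdivision can be made small enough for contraction to work at the exact degree bound.

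For Theorem \ref{tiling} we keep three features of \cite{CWY}: the stability method, the greedy construction of the small subdivisions, and the use of bipartite subdivisions with opposite imbalances. Random splitting was used for subdivisions in \cite{Pavez,WW}. The four-cell extremal structure appears in \cite{DKMOT}. Describing it by two partitions, balancing it by contractions and pairing up opposite cells are ideas used by Lo, Patel and Y{\i}ld{\i}z \cite{LPY} for regular digraphs.

\medskip
\noindent\textbf{Organization.} Section 2 fixes notation and outlines the arguments. Section 3 contains the whole proof of Theorem \ref{main}. Section 4 proves Theorem \ref{tiling}, and Section 5 closes with some remarks.

\section{Preparations for Theorems \ref{main} and \ref{tiling}}
\subsection{Definitions and notations}
Digraphs have no loops or parallel arcs, but may contain $2$-cycles. Paths and cycles are directed, and disjoint means vertex-disjoint. We write $|D|$ for the order of $D$, and $N^+(v)$, $N^-(v)$ for the out- and in-neighbourhood of $v$. Further, $d^\pm_X(v)=|N^\pm(v)\cap X|$, and $e^+(X,Y)$ counts the arcs from $X$ to $Y$.

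Components are those of the underlying multigraph. A component is a \emph{tree} if it has fewer arcs than vertices. Thus an isolated vertex is a tree and a $2$-cycle is not. A \emph{leaf} is a vertex on exactly one arc. It is a \emph{sink} if it is the head of that arc, and a \emph{source} otherwise.

Let $u,v\in X\subseteq V(D)$, possibly with $u=v$. To \emph{contract $X$ with entry $v$ and exit $u$} is to replace $X$ by a single vertex with in-neighbourhood $N^-(v)\setminus X$ and out-neighbourhood $N^+(u)\setminus X$. The \emph{surplus} of $D$ is
\[
s(D)=2\delta^0(D)-|D|.
\]

\begin{theorem}[Ghouila-Houri \cite{GH}]\label{gh}
If $|D|\geq2$ and $s(D)\geq0$, then $D$ has a Hamilton cycle.
\end{theorem}

Adding a vertex joined in both directions to all others raises the surplus by one. Hence $s(D)\geq-1$ guarantees a Hamilton path.

\subsection{Proof structure for the two theorems}
The hypothesis of Theorem \ref{main} says that $s(D)\geq h-2$, so we can afford to lose $h-2$ vertices by deletion or contraction. If no component of $H$ is a tree, we greedily find an $H$-subdivision on at most $h$ vertices. We contract it to two vertices and take a Hamilton cycle. If there are trees, we first set some leaves aside, and then recover them by cutting a Hamilton path into pieces.

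For Theorem \ref{tiling} we build the small subdivisions greedily and split the other vertices at random among the large ones. In the extremal case, a few arcs are contracted beforehand to correct balance and parity.

\section{Spanning subdivisions: proof of Theorem \ref{main}}
Throughout this section, $D$ has order $n\geq2h$ and $s(D)\geq h-2$.

\subsection{Contracting and embedding lemmas}
\begin{fact}\label{fact}
$(i)$ In any digraph, deleting a set $X$ lowers the surplus by at most $|X|$, and contracting $X$ lowers it by at most $|X|-1$.

$(ii)$ If $X\subseteq V(D)$ and $|X|\leq h-1$, then for every $x\in X$, each of $N^+(x)$ and $N^-(x)$ contains more than half of $V(D)\setminus X$.
\end{fact}
\begin{proof}
(i) With $k=|X|$ or $k=|X|-1$ respectively, the order drops by $k$ and the minimum semi-degree drops by at most $k$.

(ii) We have $\delta^0(D)-(|X|-1)\geq\frac{n+h}{2}-|X|>\frac{n-|X|}{2}$.
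\end{proof}

\begin{lemma}[Embedding Lemma]\label{embed}
Let $F$ be a digraph with $f$ arcs and $t$ tree components, where $f+t\leq h$. Then $D$ contains an $F$-subdivision on at most $f+t$ vertices.
\end{lemma}
\begin{proof}
List the vertices of each component so that every vertex except the first is adjacent to an earlier one. At each vertex, consider the arcs that join it to earlier vertices. Keep two of them, or all if there are fewer, and subdivide each of the others once. Put the new vertices at the end of the list.

In a component with $p$ vertices and $q$ arcs, at least $p-1$ arcs are kept, so its subdivision has at most $q+1$ vertices. If the component is not a tree, then some vertex has two arcs to or from earlier vertices. In that case at least $p$ arcs are kept, and the subdivision has at most $q$ vertices. So the whole list has at most $f+t\leq h$ vertices.

Embed these vertices in order. At each step the set $X$ of used vertices has size at most $h-1$, and the next image must lie in at most two prescribed in- or out-neighbourhoods of vertices of $X$. By Fact \ref{fact}(ii), there is such a vertex outside $X$.
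\end{proof}

\subsection{Completion of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ has $r$ components that are single arcs, and $t$ other tree components. Then $h\geq r+2t$. These $t$ trees have at least $2t$ leaves in total, no two of them adjacent. Reversing all arcs of $H$ and $D$ if necessary, we may assume that $t$ of these leaves, say $y_1,\ldots,y_t$, are sinks. Several may lie in the same tree. Let $x_iy_i$ be the arc at $y_i$.

We identify embedded vertices of $H$ with their images. Since $y_i$ is a leaf, any path of unused vertices that starts in $N^+(x_i)$ supplies a subdivision of the arc $x_iy_i$.

\smallskip
\textbf{Case 1: $r=t=0$.} Lemma \ref{embed} gives an $H$-subdivision $H'$ in $D$ with $|H'|\leq h$. If any two arcs of $H'$ had the same tail or the same head, then all would have a common tail or all a common head, and $H'$ would be a tree. So $H'$ has arcs $u_1v_2$ and $u_2v_1$ with $u_1\neq u_2$ and $v_1\neq v_2$.

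The sets $\{u_1,v_1\}$ and $\{u_2,v_2\}$ are disjoint, so we can partition $V(H')$ into $X_1$ and $X_2$ with $u_i,v_i\in X_i$. Contract each $X_i$ with entry $v_i$ and exit $u_i$. The surplus drops by at most $h-2$, so the resulting digraph has a Hamilton cycle. The two contracted vertices split this cycle into two paths. In $D$ these run from $u_1$ to $v_2$ and from $u_2$ to $v_1$, and their interiors partition $V(D)\setminus V(H')$. Substitute them for the arcs $u_1v_2$ and $u_2v_1$.

\smallskip
\textbf{Case 2: $r\geq1$.} Delete the single-arc components and $y_1,\ldots,y_t$ from $H$. What remains has $h-r-t$ arcs and $t$ tree components, so $D$ contains a subdivision of it on a set $X$ with $|X|\leq h-r$. As $s(D-X)\geq-1$, there is a Hamilton path $P=p_1\cdots p_N$ of $D-X$, and $N\geq h+r\geq2(t+r)$.

By Fact \ref{fact}(ii), each $x_i$ has at least $t+2$ out-neighbours on $P$. Choose distinct vertices $q_i\in N^+(x_i)$ on $P$, avoiding $p_1$ and $p_2$. Among the $t+r$ pairs $\{p_{2j-1},p_{2j}\}$ with $j\leq t+r$, select $r$ that contain no $q_i$, including the first pair. Cut $P$ immediately before each $q_i$ and each selected pair. The piece starting at $q_i$ supplies the arc $x_iy_i$. The other $r$ pieces have at least two vertices each, and serve as the single-arc components.

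\smallskip
\textbf{Case 3: $r=0$ and $t\geq1$.} Take a further leaf $w$ of one of the trees, and let $z$ be its neighbour. The digraph $H-\{y_1,\ldots,y_t,w\}$ has $h-t-1$ arcs and $t$ tree components, so $D$ contains a subdivision of it on a set $X$ with $|X|\leq h-1$. Contract $X$ with entry $z$ and exit $x_1$. The surplus stays non-negative, so $D-X$ has a Hamilton path $P=p_1\cdots p_N$ such that $x_1p_1$ and $p_Nz$ are arcs. Since $N\geq h+1>2t$, every vertex of $X$ has at least $t+1$ out-neighbours on $P$.

If $w$ is a sink, choose distinct out-neighbours of $x_2,\ldots,x_t,z$ on $P-p_1$, and cut $P$ immediately before each. The pieces supply the arcs $x_1y_1,\ldots,x_ty_t$ and $zw$. If $w$ is a source, map it to $p_N$. Then choose distinct out-neighbours of $x_2,\ldots,x_t$ on $P-\{p_1,p_N\}$, and cut $P-p_N$ immediately before each. The pieces supply $x_1y_1,\ldots,x_ty_t$.

\smallskip
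In each case we obtain an $H$-subdivision that uses every vertex of $D$.
\end{proof}

\section{Perfect tilings: proof of Theorem \ref{tiling}}
Theorem \ref{main} settles the case $m=1$, and for $h=1$ it suffices to cut a Hamilton path. So let $m,h\geq2$. Fix absolute constants $0<\beta\ll\varepsilon\ll\gamma\ll1$, each small in terms of the next, and put $\eta=\sqrt\varepsilon$. Let $C$ be large in terms of these, $h$ and $\alpha$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $C\to\infty$. In particular, $hm=o(n)$. An index $i$ is \emph{large} if $n_i\geq\alpha n$, and \emph{small} otherwise.

To make a \emph{root} $z_i$ from an $H$-subdivision $H_i$, pick an arc $uv$ of $H_i$ and contract $V(H_i)$ with entry $v$ and exit $u$. The only other sets we contract are paths, with the first vertex as entry and the last as exit. The \emph{weight} of a vertex is the number of vertices of $D$ that it represents. A cycle of total weight $n_i$ whose only root is $z_i$ then expands to an $H$-subdivision of order $n_i$.

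A digraph of order $N$ is a \emph{robust $(\nu,\tau)$-outexpander} if, whenever $\tau N<|S|<(1-\tau)N$, the set $RN(S)$ of vertices with at least $\nu N$ in-neighbours in $S$ has size at least $|S|+\nu N$.

\begin{theorem}[K\"uhn, Osthus and Treglown {\cite[Theorem 16]{KOT}}]\label{kot}
Let $1/N\ll\nu\leq\tau\ll\xi<1$. Every robust $(\nu,\tau)$-outexpander of order $N$ with minimum semi-degree at least $\xi N$ has a Hamilton cycle.
\end{theorem}

We shall also split boundedly many vertex classes uniformly at random into shares of prescribed sizes, one for each large index. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, with high probability each of $O(n^2)$ given sets meets each share in its expected number of vertices, up to an error of $n^{2/3}$. We always fix such an outcome.

Call vertices $x,y$ \emph{close} if $|N^+(x)\cup N^+(y)|\leq(\frac12+\varepsilon)n$. We say that $D$ is \emph{extremal} if some vertex is close to at least $(\frac12-\varepsilon)n$ vertices.

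\subsection{Non-extremal case}
Suppose that $D$ is not extremal. If $u,v\in Z$ and $|Z|\leq2\beta n$, then there is an arc from $N^+(u)\setminus Z$ to $N^-(v)\setminus Z$, since otherwise all vertices of the first set would be close to one another. So, while at most $2\beta n$ vertices are used, we can join two vertices by a new path of any length at least $3$: walk greedily and finish with such an arc. In this way build disjoint $H$-subdivisions $H_1,\ldots,H_m$, of order $n_i$ for small $i$ and of order $|H|+2h$ for large $i$.

For each large $i$, make a root from $H_i$ and give it a random share of $n_i-|H_i|$ unused vertices. Let $G$ be the digraph induced by the root and its share, and let $N=|G|$. Then $\delta^0(G)\geq(\frac12-3\beta)N$. Moreover, for every non-root $x$ of $G$, at least $\frac{1+\varepsilon}{2}N$ vertices $y$ of $G$ satisfy
\begin{equation}\label{far}
|N_G^+(x)\cup N_G^+(y)|\geq\tfrac{1+\varepsilon}{2}N.
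\end{equation}
By Theorem \ref{kot}, it suffices to show that $G$ is a robust $(\beta,\varepsilon)$-outexpander.

Let $\varepsilon N<|S|<(1-\varepsilon)N$. If $|S|\geq(\frac12+4\beta)N$, then $RN(S)=V(G)$, so assume otherwise. At most $\beta N^2$ arcs go from $S$ to vertices outside $RN(S)$. Hence the set $S'$ of non-roots in $S$ with at most $\sqrt\beta N$ out-neighbours outside $RN(S)$ has size at least $|S|-\sqrt\beta N-1>0$. Any $x\in S'$ shows that $|RN(S)|\geq(\frac12-2\sqrt\beta)N$, which is enough if $|S|\leq(\frac12-3\sqrt\beta)N$. For larger $S$, some $y\in S'$ satisfies \eqref{far}, and then $|RN(S)|\geq(\frac{1+\varepsilon}{2}-2\sqrt\beta)N\geq|S|+\beta N$.

\subsection{Extremal structure and properties}
Now let $x$ be close to at least $(\frac12-\varepsilon)n$ vertices. Choose sets $I_0\subseteq N^+(x)$ and $O_0$, both of size $\lfloor n/2\rfloor$, so that all but at most $\varepsilon n$ vertices of $O_0$ are close to $x$. Let $I_1$ and $O_1$ be their complements. Then $e^+(O_0,I_1)\leq2\varepsilon n^2$.

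Call an ordered pair or an arc \emph{good} if it lies in $O_0\times I_0$ or $O_1\times I_1$. Summing out-degrees over $O_0$ and in-degrees over $I_1$ shows that at most $4\varepsilon n^2$ good pairs are not arcs. So all but at most $8\eta n$ vertices lie in at most $\eta n$ such pairs. We call these vertices \emph{typical}.

A \emph{move} transfers a vertex from $O_{1-a}$ to $O_a$, provided it has at least $n/100$ out-neighbours in $I_a$, or from $I_{1-a}$ to $I_a$, provided it has at least $n/100$ in-neighbours in $O_a$. We begin by examining each non-typical vertex once. If it has fewer than $n/100$ good out-arcs, or fewer than $n/100$ good in-arcs, we make the corresponding moves.

Later we make further moves, deletions and contractions, and our notation always refers to the current digraph. A contracted vertex lies in the set $I_a$ of its entry and the set $O_b$ of its exit. A vertex ceases to be typical when it is moved, deleted or contracted. Only $O(\gamma n)$ vertices will be affected, and roots will be made from typical vertices. So the following hold throughout.

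\begin{itemize}
\item[(P1)] Each $O_a$ and each $I_a$ has $n/2\pm O(\gamma n)$ vertices, all but $O(\gamma n)$ of them typical.
\item[(P2)] Every vertex has at least $n/200$ good arcs to typical vertices, and at least $n/200$ good arcs from typical vertices.
\item[(P3)] If $v$ is typical or a root, then all but at most $2\eta n$ of the good pairs formed by $v$ and a typical vertex are arcs.
\end{itemize}

The two partitions define four \emph{cells}
\[
A=I_1\cap O_0,\qquad B=I_0\cap O_1,\qquad L_0=I_0\cap O_0,\qquad L_1=I_1\cap O_1.
\]
Put $L=L_0\cup L_1$ and $\Delta=|A|-|B|=|O_0|-|I_0|$. At present $|\Delta|=O(\eta n)$. Exchanging the labels $0$ and $1$ swaps $A$ with $B$ and negates $\Delta$, so each statement below has a symmetric version. Before any deletion or contraction, all $u\in O_0$ and $v\in I_1$ satisfy
\begin{equation}\label{wrong}
d^+_{I_1}(u)+d^-_{O_0}(v)\geq2\delta^0(D)-|I_0|-|O_1|\geq m+h-2+\Delta.
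\end{equation}
If $u\in L_0$ and $v\in L_1$, the bound improves by $2$, because $D$ has no loops.

\begin{lemma}[Balancing Lemma]\label{balance}
Let $j\geq1$ be an integer and $R$ a vertex set. Suppose that $U\subseteq O_0\setminus R$ and $U'\subseteq I_1\setminus R$ have size at least $2n/5$, and that $d^+_{I_1\setminus R}(u)+d^-_{O_0\setminus R}(v)\geq j$ for all $u\in U$ and $v\in U'$. Then either some move of a vertex outside $R$ lowers $\Delta$ by one, or there are $5j$ disjoint arcs from $O_0\setminus R$ to $I_1\setminus R$. Contracting such an arc lowers $\Delta$ by one.
\end{lemma}
\begin{proof}
The first term is at least $j/2$ for all $u\in U$, or the second is at least $j/2$ for all $v\in U'$. So there are at least $jn/5$ arcs from $O_0\setminus R$ to $I_1\setminus R$. A vertex that is the tail of $n/100$ of them can be moved to $O_1$, and one that is the head of $n/100$ of them can be moved to $I_0$. If there is no such vertex, each of these arcs meets at most $n/25$ of them, and we pick $5j$ disjoint ones greedily. A contraction lowers $|O_0|$ by one and preserves $|I_0|$.
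\end{proof}

Non-roots will have weight at most $6$. A \emph{class} consists of all non-roots with a given cell and a given weight.

\begin{lemma}[Covering Lemma]\label{cover}
Split the classes at random among the large indices, and let $W$ consist of a root $z_i$ and the shares of $i$. Suppose that the share sizes satisfy the following.

$(i)$ Either $|W\cap A|=|W\cap B|\geq1$, or $W\subseteq L_0$, or $W\subseteq L_1$.

$(ii)$ For each $a$ with $W\cap O_a\neq\emptyset$, there is $p\geq\alpha^2/5$ such that $|W\cap Q|=p|Q|\pm o(n)$ for every class $Q\subseteq O_a\cup I_a$.

\noindent Then, with high probability, $W$ is the vertex set of a cycle.
\end{lemma}
\begin{proof}
Take $a$ and $p$ as in (ii). The sets $W\cap O_a$ and $W\cap I_a$ have the same size $N=(\frac12\pm O(\gamma))pn$. Match the first set to the second in any way. Form a digraph $G$ on the $N$ matched pairs, with an arc from one pair to another if the $O_a$-member of the former sends an arc to the $I_a$-member of the latter.

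By (P1)--(P3) and the random choice, whatever the matching, $\delta^0(G)\geq N/200$ and $G$ lacks only $O(\gamma N^2)$ arcs. Let $\tau=\gamma^{1/3}$. If $|S|>\tau N$, then only $O(\gamma N/\tau)\leq\tau N/2$ vertices have fewer than $\tau N/2$ in-neighbours in $S$. So $G$ is a robust $(\tau/2,\tau)$-outexpander and has a Hamilton cycle.

If $W\subseteq L_a$, match every vertex to itself, and we are done. Otherwise take $a=1$ first. Match each vertex of $W\cap L_1$ to itself, and $W\cap B$ arbitrarily to $W\cap A$. The Hamilton cycle gives disjoint paths from $B$ to $A$, with interiors in $L_1$, that cover $W\setminus L_0$. Now take $a=0$. Match each vertex of $W\cap L_0$ to itself, and the two ends of each path to one another. This Hamilton cycle joins the paths and $W\cap L_0$ into a single cycle.
\end{proof}

\subsection{Completion of Theorem \ref{tiling}}
It remains to build the small subdivisions and the roots, and to choose share sizes that satisfy Lemma \ref{cover} and give each large $i$ total weight $n_i$.

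\medskip
\textbf{Case 1: $|A|\geq\gamma n$.} In this case only $O(\eta n)$ vertices will be affected, so $A$ and $B$ each keep at least $2\gamma n/3$ typical vertices. Non-roots will have weight $1$ or $2$. Call a non-root \emph{odd} if it lies in $L$ and has weight $1$, or lies in $A\cup B$ and has weight $2$. Then:
\begin{itemize}
\item[$(*)$] If a set of non-roots has equally many vertices in $A$ and in $B$, its weight has the same parity as its number of odd vertices.
\end{itemize}

\begin{claim}\label{odd}
Let $T$ be an integer with $|T|\leq h-2$. By $O(\eta n)$ moves and contractions of disjoint arcs, we can reach $\Delta=T$ and reserve $m$ odd vertices. Each of these keeps at least $\gamma n/2$ good arcs to, and at least $\gamma n/2$ good arcs from, typical vertices of $A\cup B$.
\end{claim}
\begin{proof}
While $|L|<m$ and some vertex of $A\cup B$ can be moved, move it; it lands in $L$. Then choose $R\subseteq L$ of size $\min\{m,|L|\}$ with as many typical vertices as possible, and put $k=m-|R|$. If $k>0$, then $R=L$ and no vertex outside $R$ can be moved. Next, move vertices outside $R$ as long as this brings $\Delta$ closer to $T$. Put $g=\Delta-T$. By symmetry, we may assume $g\geq0$.

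Each vertex of $R$ lies in just one of $O_0$ and $I_1$. So discarding $R$ leaves a degree sum of at least $k+h-2+\Delta\geq k+g$ in \eqref{wrong}, and of at least $k-g$ in its symmetric version. Lemma \ref{balance} therefore gives $\max\{k,g\}$ disjoint arcs from $O_0$ to $I_1$ and $\max\{k-g,0\}$ disjoint arcs from $O_1$ to $I_0$, all avoiding $R$. If $k=0$, the second family is empty. If $k>0$, the first lies inside $A$ and the second inside $B$. Contract all these arcs. Then $\Delta=T$.

Reserve $R$ and $k$ of the contracted vertices in $A$. If $R$ consists of $m$ typical vertices, the last assertion follows from (P3). Otherwise $L$ has fewer than $m$ typical vertices, and it follows from (P2).
\end{proof}

\emph{The roots.} Let $d(v)$ denote total degree. Each $v\in V(H)$ has $|1-d(v)/2|\leq(h-1)/2$. Choose signs $\chi(v)=\pm1$ one at a time, making each new term oppose the current sum, so that
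\[
\theta=\sum_v\chi(v)\bigl(1-d(v)/2\bigr)\quad\text{satisfies}\quad|\theta|\leq(h-1)/2.
\]
Subdivide once every arc whose ends have the same sign, and give the new vertex the opposite sign. This leaves $\theta$ unchanged and produces a bipartite digraph $H^*$ with $|H^*|\leq|H|+h\leq3h$. In $H^*$ we have $\sum\chi(v)d(v)=0$, so $\theta=\sum\chi(v)$ is the difference between the sizes of the two sides. In particular $\theta$ is an integer, and so $|\theta|\leq h-2$.

Apply Claim \ref{odd} with $T=\theta$ if $m$ is odd, and with $T=0$ if $m$ is even. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph on at most $n$ vertices with no $K_{3h,3h}$ has $o(n^2)$ edges. By (P3), we can apply this repeatedly to the graph of $2$-cycles between typical vertices of $A$ and $B$. We get disjoint copies $H_1,\ldots,H_m$ of $H^*$, with the positive side in $A$ for odd $i$ and in $B$ for even $i$. Make a root $z_i$ from each. All roots lie in $L$, and now $\Delta=0$. Put $r_i=n_i-|H^*|\geq2h\geq4$.

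\smallskip
\emph{Small indices.} If $r_i$ is even, take a cycle of good arcs through $z_i$ and one typical vertex from each of $A$ and $B$. If $r_i$ is odd, take an unused reserved vertex $y$. Join $z_i$ to $y$ and $y$ to $z_i$ by paths of good arcs, each with one or two inner vertices, all typical and in $A\cup B$. These exist by Claim \ref{odd} and (P3).

A cycle of good arcs has equally many vertices in $O_0$ and $I_0$, and hence in $A$ and $B$. So by $(*)$, the weight of our cycle without $z_i$ has the parity of $r_i$. This weight is $2$ in the even case and at most $5$ in the odd case, so it is at most $r_i$. By (P3), the arc leaving $z_i$ can be replaced by a path of three good arcs through two new typical vertices of $A\cup B$. Repeat this until the cycle has weight $n_i$, and delete the cycle. We still have $\Delta=0$.

\smallskip
\emph{Large indices.} The remaining non-roots have total weight $r=\sum_{i\text{ large}}r_i$. Put $p_i=r_i/r\geq\alpha/2$. There are at least as many odd vertices as large indices, and by $(*)$ their number has the parity of $r$. Let $A'$ and $B'$ be the classes of weight $1$ in $A$ and $B$. Allot one odd vertex to each $i$ with $r_i$ odd. Allot the other odd vertices in pairs, and the remaining non-roots outside $A'\cup B'$ singly, so that $i$ receives $p_i|Q|\pm O(m)$ vertices of each class $Q\neq A',B'$.

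We require that the shares of $i$ have total weight $r_i$ and contain equally many vertices of $A$ and $B$. These two linear equations prescribe $a_i+b_i$ and $a_i-b_i$, where $a_i$ and $b_i$ are the sizes of its shares of $A'$ and $B'$. The solutions are integers, because the number of odd vertices allotted to $i$ has the parity of $r_i$. Exactly proportional shares satisfy the same equations, so $a_i=p_i|A'|\pm O(m)>0$ and $b_i=p_i|B'|\pm O(m)>0$. Summing the equations gives $\sum a_i=|A'|$ and $\sum b_i=|B'|$. Lemma \ref{cover} now finishes this case.

\medskip
\textbf{Case 2: $|A|<\gamma n$.} Here $L_0$ and $L_1$ each have $n/2\pm O(\gamma n)$ vertices.

\begin{claim}\label{cross}
By $O(\eta n)$ moves and contractions of disjoint arcs, we can reach $|A|=|B|\geq2$.
\end{claim}
\begin{proof}
Put $M=\max\{|A|,|B|,2\}$. Suppose that $|B|<M$, and choose $R\subseteq A$ of size $\min\{|A|,2\}$. For $u\in L_0$ and $v\in L_1$, discarding $R$ in the improved form of \eqref{wrong} leaves a degree sum of at least
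\[
4+|A|-|B|-2|R|\geq M-|B|.
\]
So Lemma \ref{balance} applies with $j=M-|B|$. Each move or contraction that it offers either increases $|B|$ by one or decreases $|A\setminus R|$ by one. In both cases it lowers $2M-|A|-|B|$ by one. The symmetric statement holds when $|A|<M$.

Make such moves for as long as possible, updating $M$ and $R$; there are at most $|\Delta|+4$ of them. The lemma then gives $5(M-|B|)$ disjoint arcs of the first kind and $5(M-|A|)$ of the symmetric kind. Select $M-|B|$ and $M-|A|$ of them, respectively. If both numbers are positive, then both are at most $2$, so all selected arcs can be taken disjoint. Contracting them brings $2M-|A|-|B|$ to zero.
\end{proof}

Keep two vertices in each of $A$ and $B$, and match up the others. By (P2) and (P3), we can join the matched pairs by disjoint paths from $B$ to $A$, each with two typical inner vertices in $L_1$. Contract each path to a vertex of $L_0$, of weight at most $6$. Now $|A|=|B|=2$, and $A\cup B$ has weight at most $8$.

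By (P3), any two typical vertices of $L_a$ have at least $n/3$ paths of length $2$ from one to the other through typical vertices of $L_a$. So we can greedily build the subdivisions for all small indices in $L_0$, and delete them. In the same way, a root of weight $|H|+h$ can be made in either $L_a$. If there is just one large index, give it a root and all other vertices, and apply Lemma \ref{cover}.

Otherwise let the large orders be $n_1\geq n_2\geq\cdots\geq n_\ell$. For $i=3,\ldots,\ell$ in turn, allot weight $n_i$ to $i$ in whichever of $L_0,L_1$ has more free weight. That cell keeps free weight at least
\[
\tfrac12(n_1+n_2+n_i-8)-n_i\geq\tfrac12n_1-4\geq\alpha n/3.
\]
Hence both cells end with free weight at least $\alpha n/3$. Give each of the indices $1$ and $2$ one vertex of $A$ and one of $B$. Divide the free weight of each $L_a$ between them in the ratio $n_1:n_2$, with corrections of size $O(1)$ to make their totals $n_1$ and $n_2$. Every non-zero allotment in $L_0$ or $L_1$ is then at least $\alpha^2n/4$.

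Make each root $z_i$ in a cell $L_a$ where $i$ has an allotment, and count it towards that allotment. Within each $L_a$, share the classes of weight at least $2$ in proportion to the allotments, up to rounding. Use the class of weight $1$, which has at least $n/3$ vertices, to make the weights exact. These share sizes satisfy Lemma \ref{cover}, and Theorem \ref{tiling} follows.\hfill$\Box$

\section{Concluding remarks}
Theorem \ref{main} holds for graphs as well, with minimum degree in place of minimum semi-degree. To see this, orient $H$ arbitrarily and turn every edge of the host graph into a $2$-cycle.

The subdivisions found in Section 3 are very uneven. When $H$ has no tree component, the proof lengthens only two arcs of a subdivision on at most $h$ vertices. It therefore does not answer the following question of Wang and Wei.

\begin{problem}[\cite{WW}]
Suppose that $n/h$ is at least a large absolute constant. Can the paths of the subdivision in Theorem \ref{main} be chosen with lengths that differ by at most one?
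\end{problem}

\end{document}
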